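# Smith's theorem in two dimensions: finite constellations achieve the capacity of rank-two MIMO optical channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith proved in 1971 that a finite constellation achieves the capacity of the amplitude-constrained scalar Gaussian channel. For vector channels with per-antenna amplitude constraints the question has remained open, even for $2\times2$ matrices, because the optimality conditions allow the support to contain curves. We prove that the optimal support is finite for every channel matrix of rank two, at every signal-to-noise ratio. The result also holds under the optical average-intensity constraint, once the allowed average exceeds an explicit constant depending only on the matrix. The proof continues the information density to $\mathbb C^2$ and shows that all its critical points there are isolated. In every rank $d$ we also show that the support has at least a constant times $A^{4d/3}$ points at large peak intensity $A$.

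## 1. Introduction

Li, Moser, Wang and Wigger [1] study the MIMO optical intensity channel

$$Y=HX+Z,\qquad X\in[0,A]^{n_T},\qquad \mathbb E\|X\|_1\le E, \tag{1}$$

where $H$ is a real matrix and $Z$ is standard Gaussian. For $E=\infty$ this is, after a translation, the MIMO Gaussian channel with per-antenna amplitude constraints. Let $d=\operatorname{rank}H$. After rotating the output and discarding pure noise, we may assume that $H$ has $d$ rows. All capacity-achieving inputs induce the same law $\mu^*$ of $HX$.

The paper [1] finds the minimum-energy input producing each value of $HX$, and the capacity in the high- and low-SNR limits. It does not determine the structure of $\mu^*$. The basic question is whether $\mu^*$ is a finite constellation.

### Previous results

For the scalar amplitude-constrained channel, Smith [2] proved that the optimal support is finite. Its size is now known. Firdaus, Barletta and Dytso [3] proved a lower bound of order $A^{4/3}$, and [4, 5] found the exact asymptotics, which have that order.

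Smith's proof uses the fact that zeros of an analytic function of one variable are isolated. This fails in several variables, and so can the conclusion: for a disc or ball constraint, the optimal input is spread over concentric circles or spheres [6, 7].

For general vector channels, the best known results say that the support is nowhere dense, has Lebesgue measure zero, and lies in a union of lower-dimensional analytic manifolds [8, 9, 10]. Dytso, Barletta and Kramer [11], who treat small elliptical constraints, note that little is known about these manifolds. To my knowledge, finiteness for (1) with $d\ge2$ was available only for small amplitudes and for channels that split into scalar channels.

### New results

Put $\kappa(H)=\max_U|H_U^{-\mathsf T}\mathbf 1|$, where $H_U$ ranges over the invertible $d\times d$ submatrices of $H$ and $|\cdot|$ is the Euclidean norm.

**Theorem 1.** *Let $\operatorname{rank}H=2$ and $A>0$. Suppose that there is no average constraint or, more generally, that*

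$$E\ge\min\{n_TA/2,\ 5\kappa(H)\}.$$

*Then $\mu^*$ has finite support. In particular, an input with finitely many values achieves the capacity of (1).*

Rank two includes two receivers with any number of transmitters, and two transmitters with any number of receivers. For the $2\times3$ matrix $H=[1,1.5,3;\,2,2,1]$ used in [1], $5\kappa(H)=2.5$.

Theorem 1 follows from a statement about arbitrary polygons. Below, $h$ denotes differential entropy.

**Theorem 2.** *Let $P\subset\mathbb R^2$ be a compact polygon, and let $c$ be the maximum of finitely many affine functions. Let $S$ be the support of the law that maximizes $h(X+Z)-\mathbb E\,c(X)$ subject to $X\in P$.*

*(a) If $S$ has no accumulation point on the boundary of its convex hull, then $S$ is finite.*

*(b) If all the affine functions have gradients of norm at most $2/5$, then $S$ is finite.*

The disc shows that the polygon cannot be replaced by a general convex body.

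The core of the proof is the following theorem, which does not involve optimality. Let $\varphi$ be the standard Gaussian density.

**Theorem 3.** *Let $\mu$ be a probability measure on $\mathbb R^2$ with compact support $S$. Suppose that $Q=\operatorname{conv}S$ has nonempty interior and that $S$ has no accumulation point on $\partial Q$. Let $F$ be the entire extension to $\mathbb C^2$ of $-\varphi*\log(\varphi*\mu)$. Then for every $\ell\in\mathbb R^2$, the set $\{z\in\mathbb C^2:\nabla F(z)=\ell\}$ is discrete.*

Abbott and Machta [12] conjectured that in $d$ dimensions the number of mass points grows like $A^{4d/3}$. We prove the lower half of this prediction for (1).

**Theorem 4.** *Fix $H$ of rank $d\ge1$ and $\alpha>0$. There are $c_0,A_0>0$ such that $|\operatorname{supp}\mu^*|\ge c_0A^{4d/3}$ whenever $A\ge A_0$ and $E\ge\alpha A$.*

The exponent cannot be increased in general. For $H=I$ and $E=\infty$, the law $\mu^*$ is a product of scalar optimizers, to which [4, 5] apply.

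### Method

If Theorem 3 failed, there would be an unbounded complex curve $V$ on which $\nabla F=\ell$. We compute the asymptotics of $\nabla F$ in certain cones of $\mathbb C^2$. There it is governed by the complex zeros of the one-dimensional Gaussian mixtures carried by at most two edges of $Q$. This forces $V$ to leave those cones, and the minimum principle shows that no curve can avoid all of them.

The contour deformation we use is a standard device in the theory of the FBI transform [13]. Recent finiteness theorems for critical points of finite Gaussian mixtures (see [14] and its references) do not apply here, since $F$ is not a finite sum of exponentials. The proof of Theorem 4 adapts the scalar method of [3, 4].

## 2. Optimality conditions

On $\mathbb C^d$, the product $z\cdot z'$ is bilinear, $z^2=z\cdot z$, and $|z|$ is the Hermitian norm. We write $\varphi(z)=(2\pi)^{-d/2}e^{-z^2/2}$, with the dimension determined by the argument.

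For a probability measure $\mu$ with compact support $S\subset\mathbb R^d$, put

$$q=\varphi*\mu=\varphi L,\qquad L(y)=\int e^{x\cdot y-|x|^2/2}\,d\mu(x),\qquad \Lambda=\log L,\qquad m=\nabla L/L .$$

If $X\sim\mu$ and $Y=X+Z$, then for real $y$

$$m(y)=\mathbb E[X\mid Y=y],\qquad D^2\log q(y)=\operatorname{Cov}(X\mid Y=y)-I\succeq-I. \tag{2}$$

On $\mathbb R^d$, the function $m$ is bounded and $|\Lambda(y)|\le C(1+|y|)$. Hence $\Phi=\varphi*\Lambda$, $T=\varphi*m$ and $F=-\varphi*\log q$ are entire, and

$$F(z)=\tfrac12z^2-\Phi(z)+\text{const},\qquad \nabla F(z)=z-T(z). \tag{3}$$

Let $P$ be compact and let $c$ be a maximum of finitely many distinct affine functions, which we call its *pieces*. The following facts are standard [2, 8]. The functional $h(X+Z)-\mathbb E\,c(X)$ has a unique maximizer $\mu$ among laws on $P$. After adding a constant to $c$,

$$F\le c\ \text{ on }P,\qquad F=c\ \text{ on }S. \tag{4}$$

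These conditions come from differentiating along mixtures of $\mu$ with a point mass.

The next lemma extends a scalar bound from [15].

**Lemma 5.** *Assume (4), and let $a$ be a piece of $c$ with gradient $\ell$. Then, on all of $\mathbb R^d$,*

$$\log q+a\le d+|\ell|^2/2,\qquad F-a\ge-d-|\ell|^2/2 .$$

*Proof.* The function $\log q+a$ tends to $-\infty$, so it attains its maximum $M$ at some $y_0$. By (2), $m(y_0)=y_0-\ell$ and $\operatorname{Cov}(X\mid Y=y_0)\preceq I$. Thus
$$\mathbb E\big[|X-y_0|^2\mid Y=y_0\big]\le d+|\ell|^2,$$
and some $x\in S$ has $|x-y_0|^2\le d+|\ell|^2$.

Also by (2), $(\log q+a)(y)\ge M-|y-y_0|^2/2$ for all $y$. Therefore

$$0\ge a(x)-F(x)=\mathbb E(\log q+a)(x+Z)\ge M-d-|\ell|^2/2 .$$

This is the first claim. The second follows by convolving with $\varphi$. ∎

### Theorem 2 implies Theorem 1

Let $P=H[0,A]^{n_T}$, and let $E_{\min}(x)$ be the least $\ell^1$-norm of an input in $[0,A]^{n_T}$ with image $x$. This function is convex and vanishes at $0$. By [1, §3], $P$ is tiled by parallelepipeds on which $E_{\min}$ is affine, with gradients $H_U^{-\mathsf T}\mathbf 1$. By convexity, $E_{\min}$ is the maximum of these affine functions on $P$.

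By [1, §4], $\mu^*$ maximizes the output entropy among laws on $P$ with $\int E_{\min}\,d\mu\le E$. The point mass at $0$ is strictly feasible. So there is a multiplier $\lambda\ge0$ such that $\mu^*$ solves the problem with cost $c=\lambda E_{\min}$, and $\lambda=0$ unless the constraint is tight.

We claim that

$$\lambda\le d/E. \tag{5}$$

Let $x\in S$ and $0\le s\le1$. By (4) and convexity, $F(x)-F(sx)\ge(1-s)\lambda E_{\min}(x)$. Hence $x\cdot\nabla F(x)\ge\lambda E_{\min}(x)$. If $\lambda>0$, we integrate over $X\sim\mu^*$ and use (3):

$$\lambda E\le\mathbb E\big[X\cdot(X-\mathbb E[X|Y])\big]=\mathbb E\big|X-\mathbb E[X|Y]\big|^2\le\mathbb E|X-Y|^2=d .$$

This proves (5).

If $d=2$ and $E\ge5\kappa(H)$, the pieces of $c$ have gradients of norm at most $2/5$, and Theorem 2(b) applies. If $E\ge n_TA/2$, the average constraint is inactive by [1, Proposition 1], and Theorem 2(b) applies with $c=0$. Choosing one minimum-energy preimage of each atom of $\mu^*$ gives a finite optimal input. ∎

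## 3. Theorem 3 implies Theorem 2

For each piece $a$, the restriction of $F-a$ to a real line is analytic and tends to $+\infty$, by (3). It therefore has finitely many zeros. By (4), $S$ meets every line in a finite set. In particular, we may assume that $Q=\operatorname{conv}S$ has nonempty interior.

The boundary of $P$, and the set where two pieces agree, lie in finitely many lines. So at all but finitely many $x\in S$, the function $F-a$ has a local maximum equal to $0$, for some piece $a$ with gradient $\ell$. At such a point

$$F(x)=a(x),\qquad \nabla F(x)=\ell,\qquad D^2F(x)\preceq0. \tag{6}$$

Part (a) now follows from Theorem 3 and the compactness of $P$.

For (b), suppose that $x\in\partial Q$ is an accumulation point of $S$. By continuity, (6) holds at $x$ for some piece $a$. Let $u$ be an outer unit normal to $Q$ at $x$, and put

$$\psi(s)=u\cdot\big(x-T(x-su)\big)=e^{-s^2/2}\int e^{su\cdot(x-y)}\varphi(x-y)\;u\cdot(x-m(y))\,dy .$$

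Since $m(y)$ lies in the interior of $Q$, the integrand is positive. Hence $\log\psi(s)+s^2/2$ is convex. By (3) and (6),
$$p:=\psi(0)=u\cdot\ell\in(0,2/5],\qquad \psi'(0)\ge1 .$$
It follows that $\psi(s)\ge p\,e^{s/p-s^2/2}$ for $s\ge0$, and so

$$\frac{d}{ds}(F-a)(x-su)=s+p-\psi(s)\le s+p-p\,e^{s/p-s^2/2}.$$

The last expression equals $s+p(1-e^{-s^2/2})-e^{-s^2/2}p(e^{s/p}-1)$, which is nondecreasing in $p$. We may therefore replace $p$ by $2/5$. Integrating over $0\le s\le5/2$ gives

$$(F-a)\big(x-\tfrac52u\big)\le\frac{25}8+1-\frac25e^{25/8}\int_0^{5/2}e^{-r^2/2}\,dr<-4,$$

because $e^{25/8}>22$ and the integral exceeds $1$. But Lemma 5 gives $F-a\ge-2.08$. So no such $x$ exists, and (a) applies. ∎

## 4. Asymptotics in $\mathbb C^2$

In Sections 4 and 5, $\mu$ satisfies the hypotheses of Theorem 3, and constants may depend on $\mu$.

The set $S\cap\partial Q$ consists of finitely many isolated atoms, so $Q$ is a polygon whose vertices are atoms. Let $Q_j$ be its edges, with outer unit normals $n_j$ and unit tangents $\tau_j$, where $(n_j,\tau_j)$ is positively oriented. The *walls* $\mathcal W=\bigcup_j[0,\infty)n_j$ divide $\mathbb R^2$ into the normal cones of the vertices.

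### 4.1 The function $L$ at complex points

**Away from the walls.** Suppose that $\operatorname{Re}y$ lies in the normal cone of a vertex $v$, at distance at least $b$ from $\mathcal W$. Then $(v-x)\cdot\operatorname{Re}y\ge b|v-x|$ for all $x\in S$. Since $v$ is isolated in $S$, for a sufficiently large constant $b$ we get

$$L(y)=\mu\{v\}e^{v\cdot y-|v|^2/2}(1+\vartheta),\qquad |\vartheta|\le\tfrac12,\qquad |m(y)|\le C. \tag{7}$$

This holds for every value of $\operatorname{Im}y$.

**Near a wall.** Let $h_j$ be the value of $x\cdot n_j$ on $Q_j$. Then

$$L(sn_j+\omega\tau_j)=e^{h_js}\big(L_j(\omega)+r_j(s,\omega)\big),\qquad L_j(\omega)=\sum_{x\in S\cap Q_j}\mu\{x\}e^{-|x|^2/2}e^{(x\cdot\tau_j)\omega}. \tag{8}$$

The set $S\setminus Q_j$ is compact. Hence, for some $\delta>0$, the function $r_j$ and its first derivatives are $O(e^{-\delta\operatorname{Re}s})$. This is uniform for $\operatorname{Re}s\ge0$ and bounded $\operatorname{Re}\omega$.

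The exponential sum $L_j$ has at least two terms, so it has zeros, by Hadamard's factorization theorem. Its coefficients are positive, so the zeros are nonreal and occur in conjugate pairs. They lie in a vertical strip, since one term dominates when $|\operatorname{Re}\omega|$ is large.

Enlarge $b$ so that all zeros of all $L_j$ satisfy $|\operatorname{Re}\zeta|<b$. Then fix $B$ such that each $L_j$ has no zero with $\operatorname{Im}\zeta=B$, and has at least one zero with

$$0<\operatorname{Im}\zeta\le B-2b-3. \tag{9}$$

Let $Z_j^\pm$ be the finite multiset of zeros of $L_j$ with $0<\pm\operatorname{Im}\zeta<B$. For $w\in\mathbb C$, take the sign $+$ if $\operatorname{Im}w\ge0$ and $-$ otherwise, and define

$$W_j(w)=\pm2\pi i\sum_{\zeta\in Z_j^\pm}\varphi(w-\zeta),\qquad M_j(w)=\max_{\zeta\in Z_j^\pm}|\varphi(w-\zeta)| .$$

### 4.2 The expansion

For $z\in\mathbb C^2$ write

$$t_j=z\cdot n_j,\qquad w_j=z\cdot\tau_j,\qquad \rho_j=(\operatorname{Re}t_j)_+^2-(\operatorname{Im}t_j)^2,\qquad \rho=\max_j\rho_j .$$

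For $\varepsilon>0$ let $\Omega_\varepsilon=\{z\ne0:\rho(z)\ge\varepsilon|z|^2\}$.

**Lemma 6.** *For each $\varepsilon>0$ there is $\varepsilon'\in(0,\varepsilon/2)$ with the following property. For $z\in\Omega_\varepsilon$, call $j$ active if $\rho_j\ge\rho-\varepsilon'|z|^2$. Then the vectors $\tau_j$ with $j$ active are linearly independent.*

*Proof.* An active edge has $\operatorname{Re}t_j>0$. Distinct parallel edges have opposite normals, so they cannot both be active. It remains to exclude three active edges.

If this failed for every $\varepsilon'$, compactness would give a unit vector $z=\xi+i\eta$ and three pairwise nonparallel normals with
$$(\xi\cdot n_j)^2-(\eta\cdot n_j)^2=\rho>0 .$$
A quadratic form on $\mathbb R^2$ is determined by its values at three pairwise nonparallel vectors. So $(\xi\cdot n)^2-(\eta\cdot n)^2=\rho|n|^2$ for every $n$. This is false for nonzero $n\perp\xi$. ∎

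**Proposition 7.** *Fix $\varepsilon>0$. For $z\in\Omega_\varepsilon$, put $R=|z|$ and $M=\max_{j\text{ active}}M_j(w_j)$. Uniformly as $R\to\infty$,*

$$T(z)=\sum_{j\text{ active}}W_j(w_j)\,\tau_j+O(R)+o(M),\qquad \Phi(z)=O(R+M), \tag{10}$$

*and*

$$M\ge e^{-CR}\,|\varphi(z)|\,e^{\rho/2}. \tag{11}$$

*Proof.* We have $M_j(w_j)\ge e^{-CR}|\varphi(w_j)|$ and $\varphi(z)=\varphi(t_j)\varphi(w_j)$. Taking $j$ with $\rho_j=\rho$ gives (11). We prove (10) in four steps. Write $z=\xi+i\eta$.

**Step 1: deforming the plane of integration.** Fix a large constant $r_0$. Outside the disc $|y|\le r_0$, the $(b+1)$-neighbourhood of $\mathcal W$ consists of disjoint half-strips, one for each wall. On the $j$th, write $y=sn_j+\omega\tau_j$, so that $\operatorname{dist}(y,\mathcal W)=|\omega|$. We take $r_0$ large enough that $|r_j|\le|L_j|/2$ whenever $\operatorname{Re}s\ge r_0/2$, $|\operatorname{Re}\omega|\le b+1$ and $\operatorname{Im}\omega\in\{0,\pm B\}$.

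Choose smooth cutoffs with values in $[0,1]$:

- $\chi_0(y)$ is $0$ for $|y|\le r_0$ and $1$ for $|y|\ge s_0:=r_0+1$;
- $\chi(\omega)$ is $0$ for $|\omega|\le b$ and $1$ for $|\omega|\ge b+1$.

Define

$$\theta(y)=\begin{cases}\chi_0(y)\big[(\eta\cdot n_j)n_j+\chi(\omega)(\eta\cdot\tau_j)\tau_j\big]&\text{on the $j$th half-strip},\\ \chi_0(y)\,\eta&\text{elsewhere.}\end{cases}$$

Then $\theta$ is smooth, $|\eta-\theta|\le|\eta|$, and $|D\theta|\le CR$.

For $0\le\sigma\le1$, the point $y+i\sigma\theta(y)$ is of one of three kinds. It is real, or it satisfies the hypothesis of (7), or it has real $\omega\in[-b,b]$ and $\operatorname{Re}s\ge r_0/2$. By (7) and (8), $L$ does not vanish at these points and $m$ is bounded there. Moreover, $\Lambda$ continues along the deformation with $|\Lambda|\le C(R+|y|)$.

For $f=m$ or $f=\Lambda$, the holomorphic form $\varphi(z-y)f(y)\,dy_1\wedge dy_2$ is closed. By Stokes' theorem, we may compute $(\varphi*f)(z)$ by integrating over the surface $\{y+i\theta(y)\}$ instead of $\mathbb R^2$. Gaussian decay removes the contribution from infinity.

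Let $\Sigma_j=\{s\ge s_0,\ |\omega|\le b+1\}$. Outside $\bigcup_j\Sigma_j$ and a fixed compact set, we have $\theta=\eta$. The kernel there is the real Gaussian $\varphi(\xi-y)$, so this region contributes $O(R)$. On the compact set,

$$|\varphi(z-y-i\theta)|\le e^{(|\eta|^2-|\xi-y|^2)/2}\le e^{CR}|\varphi(z)|,$$

and the Jacobian is $O(R^2)$. Therefore

$$(\varphi*f)(z)=\sum_jJ_j[f]+O(R)+O\big(e^{CR}|\varphi(z)|\big), \tag{12}$$

where the contribution of $\Sigma_j$ is

$$J_j[f]=\int_{s_0}^\infty\varphi(\operatorname{Re}t_j-s)\,I_j[f](s)\,ds,$$

$$I_j[f](s)=\int_{\gamma}\varphi(w_j-\omega)\,f\big((s+i\operatorname{Im}t_j)n_j+\omega\tau_j\big)\,d\omega .$$

Here $\gamma$ is the path $r\mapsto r+i\chi(r)\operatorname{Im}w_j$, for $-b-1\le r\le b+1$.

**Step 2: inactive edges.** The path $\gamma$ has length $O(R)$, and on it $|\varphi(w_j-\omega)|\le e^{CR}|\varphi(w_j)|$. So for both choices of $f$,

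$$|I_j[f](s)|\le(1+s)\,e^{CR}|\varphi(w_j)|. \tag{13}$$

Integrating in $s$, and enlarging $C$ as needed,

$$|J_j[f]|\le e^{CR}|\varphi(w_j)|\,e^{-(\operatorname{Re}t_j)_-^2/2}\le e^{CR}|\varphi(z)|\,e^{\rho_j/2}.$$

By (11), this is $o(M)$ when $j$ is inactive. The last term of (12) is also $o(M)$, because $\rho\ge\varepsilon R^2$.

**Step 3: the inner integral for $s\ge\sqrt R$.** Write $w_j=w=w'+iw''$. We treat $w''\ge0$; the other case is symmetric.

Let $\gamma'$ have the same endpoints as $\gamma$ and consist of a vertical segment to height $B$, a horizontal segment, and another vertical segment. By (7), (8) and the choice of $r_0$, the function $m$ is bounded on $\gamma'$. We claim that

$$|\varphi(w-\omega)|\le C+Ce^{-2w''}M_j(w)\qquad(\omega\in\gamma'). \tag{14}$$

On $\gamma'$ we have $|\operatorname{Im}(w-\omega)|\le|w''-B|$ and $|\operatorname{Re}\omega|\le b+1\le B$. So the left side of (14) is bounded if $w''\le B$ or $|w'|\ge w''$. In the remaining case, a zero $\zeta$ satisfying (9) gives

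$$\log\left|\frac{\varphi(w-\omega)}{\varphi(w-\zeta)}\right|\le-(B-\operatorname{Im}\zeta)w''+(2b+1)|w'|+C\le-2w''+C .$$

This proves (14).

The length of $\gamma'$ is $O(1+w'')$. Also $M_j(w)\le e^{(w''+B)^2/2}$, so $M_j(w)\ge R$ forces $w''\to\infty$ as $R\to\infty$. Treating the cases $M_j(w)<R$ and $M_j(w)\ge R$ separately, we obtain

$$\int_{\gamma'}\big(1+|\varphi(w-\omega)|\big)\,|d\omega|=O(R)+o(M_j(w)). \tag{15}$$

The poles of $m$ enclosed by $\gamma-\gamma'$ are zeros of $L_j+r_j$ in the rectangle $|\operatorname{Re}\omega|<b$, $0<\operatorname{Im}\omega<B$. The winding number about each is $1$.

Draw circles of radius $1/R$ about the distinct points of $Z_j^+$. On these circles, and in the rectangle outside them, $|L_j|\ge R^{-N}$ for a fixed $N$. On the other hand, $r_j$ and its first derivatives are $O(e^{-\delta\sqrt R})$. So all the poles lie inside the circles, and on the circles

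$$m=h_jn_j+\frac{L_j'(\omega)}{L_j(\omega)}\,\tau_j+o(1),\qquad |\varphi(w-\omega)|\le CM_j(w).$$

The residue theorem and (15) now give

$$I_j[m](s)=W_j(w)\,\tau_j+O(R)+o(M_j(w)). \tag{16}$$

For $f=\Lambda$ we integrate by parts, using $k(\zeta)=\int_0^\zeta\varphi$. If $\operatorname{Re}\zeta\ge0$, then $k(\zeta)=\frac12-\int_0^\infty\varphi(\zeta+r)\,dr$ and $|\varphi(\zeta+r)|\le|\varphi(\zeta)|e^{-r^2/2}$. Since $k$ is odd, $|k|\le C(1+|\varphi|)$ on $\mathbb C$. At the endpoints of $\gamma$ the number $\omega-w$ is real. Hence

$$I_j[\Lambda](s)=O(s+R)-\int_\gamma k(\omega-w)\,(m\cdot\tau_j)\,d\omega .$$

Replace $\gamma$ by $\gamma'$ and the same circles. The circles have total length $O(1/R)$, and $m=O(R)$ on them. With (15), this gives

$$I_j[\Lambda](s)=O\big(s+R+M_j(w)\big). \tag{17}$$

**Step 4: active edges.** If $j$ is active, then $\operatorname{Re}t_j\ge R\sqrt{\varepsilon/2}$. The Gaussian $\varphi(\operatorname{Re}t_j-s)$ then has mass $O(e^{-\varepsilon R^2/8})$ on $s\le\sqrt R$. By (13), this range contributes $o(M)$ to $J_j[f]$. On $s\ge\sqrt R$ we integrate (16) and (17). Substituting in (12) gives (10). ∎

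## 5. Proof of Theorem 3

Suppose that the analytic set $\{\nabla F=\ell\}$ is not discrete. It is not all of $\mathbb C^2$, since $T$ is bounded on $\mathbb R^2$. So it contains a closed irreducible analytic curve $V$.

By normalization [16], $V$ is the image of a connected Riemann surface under a proper nonconstant holomorphic map. Thus $V$ is connected and unbounded, and the open mapping theorem and the minimum principle apply on it. The function $F(z)-\ell\cdot z$ has zero gradient on $V$, so it is constant there. By (3),

$$T(z)=z-\ell,\qquad \Phi(z)=\tfrac12z^2+O(1+|z|)\qquad(z\in V). \tag{18}$$

Call a set *sparse* if the number of its points in a unit ball is bounded independently of the ball.

**Lemma 8.** *There is a sparse set $D=-D\subset\mathbb C$ with the following property. For all $\varepsilon,r>0$, every sufficiently large $z\in V\cap\Omega_\varepsilon$ satisfies:*

*(i) $\max_jM_j(w_j)>|z|^{3/2}$;*

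*(ii) for some $j$, both $\rho_j\ge\varepsilon|z|^2/2$ and $\operatorname{dist}(w_j,D)<r$.*

*Proof.* We use the notation of Proposition 7. Suppose that $M\le R^{3/2}$. Then (11) gives $\operatorname{Re}z^2\ge\varepsilon R^2-O(R)$, while (10) and (18) give $z^2=O(R^{3/2})$. This is impossible for large $R$, which proves (i).

Hence $R=o(M)$, and (10) and (18) give
$$\sum_{j\text{ active}}W_j(w_j)\tau_j=o(M).$$
By Lemma 6, each term is $o(M)$. For an active $j$ with $M_j(w_j)=M$, we obtain

$$W_j(w_j)=o\big(M_j(w_j)\big). \tag{19}$$

We now use a standard property of exponential sums $p(w)=\sum_kc_ke^{\zeta_kw}$ with distinct $\zeta_k$ and nonzero $c_k$. The normalized translates

$$u\mapsto \frac{p(w+u)}{\max_k|c_ke^{\zeta_kw}|}$$

lie in the compact family $\{\sum_kb_ke^{\zeta_ku}:\max_k|b_k|=1\}$. No member of this family vanishes identically. Hurwitz's theorem therefore gives two conclusions. The zero set of $p$ is sparse. And if $|p(w)|=o(\max_k|c_ke^{\zeta_kw}|)$ along a sequence, then the distance from $w$ to that zero set tends to $0$.

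We have $W_j=\pm2\pi i\,\varphi\,p_j^\pm$, where $p_j^\pm(w)=\sum_{\zeta\in Z_j^\pm}e^{\zeta w-\zeta^2/2}$. After equal exponents are collected, the coefficients are nonzero, because multiplicities are positive. Let $D$ consist of the zeros of all the $p_j^\pm$ and their negatives. Then (19) gives (ii). ∎

So, far out in $\Omega_\varepsilon$, the curve $V$ stays close to a locally finite union of complex lines. We show that it must then follow one of them to infinity, which contradicts (i).

**Lemma 9.** *For every $\varepsilon>0$, the set $V\cap\Omega_\varepsilon$ is bounded.*

*Proof.* Suppose not.

**A starting point away from the crossings.** Let $\mathcal X$ be the set of $z$ with $w_j\in D$ and $w_k\in D$ for two nonparallel edges $j,k$. It is sparse. So for some $\beta>0$, every component of its open $\beta$-neighbourhood has diameter less than $1$.

Since $V$ is connected and unbounded, each of its points is within distance $1$ of a point of $V$ outside this neighbourhood. Hence there are arbitrarily large $z_0\in V\cap\Omega_{\varepsilon/2}$ with $\operatorname{dist}(z_0,\mathcal X)\ge\beta$.

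Let $r>0$ be a small constant, to be fixed below independently of $z_0$. For large $z_0$, Lemma 8 gives an edge $j$ with $\rho_j(z_0)\ge\varepsilon|z_0|^2/4$ and $\operatorname{dist}(w_j(z_0),D)<r$. Use the coordinates $(t,w)=(t_j,w_j)$, and write $z_0=(t_0,w_0)$. Put

$$D'=\{t:\ w_k(t,w_0)\in D\text{ for some edge $k$ not parallel to }j\}.$$

This set is sparse, with a bound independent of $z_0$. For $t\in D'$, the point $(t,w_0)$ is within $Cr$ of $\mathcal X$. So $\operatorname{dist}(t_0,D')\ge\beta/2$ if $r$ is small.

**A tube that $V$ cannot cross.** We construct a connected unbounded set $\Pi\ni t_0$. For each integer $N\ge0$, take a circle with centre $t_0+Nt_0/|t_0|$ and radius in $[3/5,4/5]$. Consecutive circles intersect. Add a segment from $t_0$ to the first circle.

By the pigeonhole principle, the radii and the direction of the segment can be chosen so that $\operatorname{dist}(\Pi,D')\ge\beta_1$. Here and below, $\beta_1,\beta_2,\beta_3\in(0,1)$ depend only on $\beta$, $D$ and $Q$.

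For $k$ not parallel to $j$, we have $w_k=(n_j\cdot\tau_k)t+(\tau_j\cdot\tau_k)w$ with $n_j\cdot\tau_k\ne0$. So there is $\beta_2$ such that

$$\operatorname{dist}(w_k(t,w),D)\ge\beta_2\qquad(t\in\Pi,\ |w-w_0|\le\beta_2).$$

By the pigeonhole principle again, there is an open disc $\Delta$ about $w_0$, of radius at most $\beta_2$, with $\operatorname{dist}(\partial\Delta,D)\ge\beta_3$. We fix $r<\min(\beta_2,\beta_3)$, also small enough for the earlier requirement. Since $D=-D$, every point of $\Pi\times\partial\Delta$ then has $\operatorname{dist}(w_k,D)>r$ for all edges $k$.

A point of $\Pi\times\overline\Delta$ has $t=\sigma t_0+O(1)$ with $\sigma\ge1$, and $w=w_0+O(1)$. Thus
$$\rho_j=\sigma^2\rho_j(z_0)+O(\sigma|z_0|),\qquad |z_0|-O(1)\le|z|\le\sigma|z_0|+O(1).$$
If $z_0$ is large enough, all these points lie in $\Omega_{\varepsilon/8}$ and are large enough for Lemma 8. Fix such a $z_0$. By Lemma 8(ii),

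$$V\cap(\Pi\times\partial\Delta)=\varnothing. \tag{20}$$

**Following the tube.** Consider the set of $t\in\Pi$ for which $V$ meets $\{t\}\times\Delta$. It contains $t_0$, and it is closed in $\Pi$ by (20). The coordinate $t$ is nonconstant on $V$, since otherwise $V=\{t_0\}\times\mathbb C$, contrary to (20). By the open mapping theorem, the set is also open in $\Pi$. So it equals $\Pi$.

Thus $V\cap\Omega_{\varepsilon/8}$ contains points with $w\in\Delta$ and $t\to\infty$ in $\Pi$. Along these points, $\operatorname{Re}t^2\ge c_1|t|^2$ for some $c_1>0$. For edges $k$ parallel to $j$, including $j$ itself, $w_k$ is bounded, and so is $M_k(w_k)$. For the other edges,

$$M_k(w_k)=\exp\big(-\tfrac12(n_j\cdot\tau_k)^2\operatorname{Re}t^2+O(|t|)\big)\to0 .$$

This contradicts Lemma 8(i). ∎

**End of the proof of Theorem 3.** Choose two edges, labelled $1$ and $2$, with independent normals. Then $\max(|t_1|,|t_2|)\ge2c_2|z|$ for some $c_2>0$. Fix $0<\epsilon<c_2$.

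Suppose that $|z|\le R$ and $t_j=\epsilon R+u$ with $\operatorname{Re}u\ge|\operatorname{Im}u|$. Then $\rho_j\ge\epsilon^2R^2\ge\epsilon^2|z|^2$ and $|z|\ge\epsilon R$. By Lemma 9, no such $z$ lies on $V$ when $R$ is large.

So on $V\cap\{|z|\le R\}$, the numbers $\epsilon R-t_j$ are nonzero and have arguments in $(-3\pi/4,3\pi/4)$. With principal square roots, the function

$$U=\operatorname{Re}\sqrt{\epsilon R-t_1}+\operatorname{Re}\sqrt{\epsilon R-t_2}$$

is harmonic on this part of $V$, and $U\ge\cos(3\pi/8)\sum_{j=1}^2|\epsilon R-t_j|^{1/2}$. On $V\cap\{|z|=R\}$ this gives

$$U\ge\cos(3\pi/8)\sqrt{(c_2-\epsilon)R}.$$

By the minimum principle, the same bound holds at any fixed point of $V$ once $R$ is large. But at a fixed point, $U=(2\sqrt\epsilon+o(1))\sqrt R$ as $R\to\infty$. For small $\epsilon$ this is a contradiction.

This proves Theorem 3, and with it Theorems 1 and 2. ∎

## 6. The number of points in every dimension

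We adapt the weighted commutator argument of [3] and [4, Lemma 3.1] to several dimensions and a nonzero cost.

**Proposition 10.** *For each $d$ there are $C,R_0$ with the following property. Assume (4). Suppose that $c$ equals a piece $a$ on a ball $B(x_0,R)\subset P$, where $R\ge R_0$, and that $\ell=\nabla a$ satisfies $|\ell|\le R^{-1/2}$. Then $\operatorname{dist}(x_0,S)\le CR^{-1/3}$.*

*Proof.* Translate $x_0$ to $0$. Put $k=R^{1/3}$, $\epsilon=k^{-4}$ and $\chi(x)=e^{-\epsilon|x|^2/2}$. Let $\mathcal N$ denote any quantity that is $O(e^{-\delta k^2})$ for some $\delta>0$. All bounds are uniform in $\mu$, and $\|\cdot\|$ is the $L^2$ norm.

Let $u=qe^a$, $g=\log u$ and $f=\varphi*g=a-F$. By (4), $f\ge0$ on $B(0,R)$ and $f\le0$ on $S$. By Lemma 5, $g\le d+1$.

Since $D^2g\succeq-I$, we have $|\nabla g|^2\le2(d+1-g)$, so $\sqrt{d+1-g}$ is $1$-Lipschitz. Together with $f\ge0$ on $B(0,R)$, this gives

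$$|g(y)|\le C\big(1+\operatorname{dist}(y,B(0,R))^2\big). \tag{21}$$

Put $\nu=e^{a+|\ell|^2/2}\mu$ and $\sigma=\nu-dx$. Then $(\varphi*\nu)(y)=u(y+\ell)\le C$, so $|\sigma|$ has bounded mass on unit balls. The signs of $f$, together with (21), give

$$\int g\;\varphi*(\chi\sigma)\,dy=\int\chi f\,d\nu-\int\chi f\,dx\le\mathcal N. \tag{22}$$

For $0\le t\le1$ define

$$G_t(y)=\chi(y)^{1/2-t}\,\big(\varphi*(\chi^t\sigma)\big)\big(y-(1-t)\ell\big).$$

Thus $G_0=\chi^{1/2}(u-1)$ and $G_1=\chi^{-1/2}\varphi*(\chi\sigma)$.

The operator $\mathcal D=\nabla-(1-t)\ell+(\frac12-t)\epsilon y$ multiplies the Gaussian kernel defining $G_t$ by $x-y$, where $x$ is the integration variable. Differentiating that kernel in $t$ gives

$$\partial_tG_t=\Big[\ell\cdot\mathcal D+(1-t)|\ell|^2-\epsilon\,y\cdot\mathcal D-\tfrac\epsilon2(\mathcal D\cdot\mathcal D+d)\Big]G_t. \tag{23}$$

Completing the square in $x$ gives $|G_t(y+iy')|\le Ce^{|y'|^2-\epsilon|y|^2/8}$. By Cauchy's estimates, the derivatives of order at most two are $O(e^{-\epsilon|y|^2/10})$ on $\mathbb R^d$. By shifting the contour, $|\widehat G_t(\omega)|\le Ck^{2d}e^{-|\omega|^2/4}$.

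Fix a small $\theta>0$. Split space at $|y|=\theta k^3$ and frequency at $|\omega|=\theta k$. For multi-indices $\beta,\beta'$ of order at most two, this gives

$$\|y^{\beta}\partial^{\beta'}G_t\|\le(\theta k^3)^{|\beta|}(\theta k)^{|\beta'|}\|G_t\|+\mathcal N .$$

In (23), the term $\epsilon\,y\cdot\nabla$ therefore contributes at most $C\theta^2\|G_t\|+\mathcal N$. Since $|\ell|\le k^{-3/2}$, all other terms contribute $o(1)\|G_t\|+\mathcal N$. By Gronwall's inequality,

$$\|G_1-G_0\|\le C\theta^2\|G_0\|+\mathcal N .$$

As $u$ is bounded, $(u-1)^2\le Cg\,(u-1)$. By (21), $\|\chi^{1/2}g\|\le C\|G_0\|+\mathcal N$. Using (22), we get

$$\|G_0\|^2\le C\langle\chi^{1/2}g,G_0\rangle\le\mathcal N+C\big(\|G_0\|+\mathcal N\big)\big(\theta^2\|G_0\|+\mathcal N\big).$$

For small fixed $\theta$, it follows that $\|G_0\|,\|G_1\|\le\mathcal N$. By the Cauchy–Schwarz inequality, $\|\varphi*(\chi\sigma)\|_{L^1}\le\mathcal N$. Hence, for some $c_3>0$,

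$$|\widehat{\chi\sigma}(\omega)|\le\mathcal N\qquad(|\omega|\le c_3k).$$

Take a nonzero real Schwartz function $\psi$ with spectrum in $\{|\omega|\le c_3/2\}$. Choose $r$ such that $\Psi(x)=(r^2-|x|^2)\psi(x)^2$ has positive integral. Fourier inversion gives

$$\int\Psi(kx)\chi(x)\,d\nu(x)=k^{-d}\Big(\int\Psi+o(1)\Big)>0 .$$

The integrand is nonpositive for $|x|\ge r/k$, so $S$ meets $B(0,r/k)$. ∎

**Proof of Theorem 4.** One parallelepiped of the minimum-energy tiling contains a ball of radius $2R$, where $R/A>0$ depends only on $H$. By (5), the gradient of the cost there has norm at most $d\kappa(H)/(\alpha A)$. This is at most $R^{-1/2}$ for large $A$.

By Proposition 10, the balls of radius $CR^{-1/3}$ about the points of $S$ cover a ball of radius $R$. Comparing volumes gives $|S|\ge C^{-d}R^{4d/3}$. ∎

## 7. What remains open

In rank two, Theorem 1 leaves the range $E<\min\{n_TA/2,5\kappa(H)\}$. There, Theorem 2(a) shows that an infinite support would have to accumulate on the boundary of its own convex hull.

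We do not prove finiteness in rank three or more. In that case, faces of $Q$ of dimension at least two contribute terms that the one-variable residue calculation does not evaluate. An upper bound matching Theorem 4 for general $H$ also remains open.
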